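\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\lmb}{\lambda}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\bi}{\overline{\iota}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[A short proof of the classification for HMHF and NLH]{A short proof of the classification of bubble trees for equivariant harmonic map heat flow and the radial critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Merle classified the finite energy solutions of the $D$-equivariant harmonic map heat flow for $D\geq3$, and the $\dot H^1$-bounded radial solutions of the energy-critical heat equation in dimensions $N\geq7$. These solutions are global, the signs of their bubbles are rigid, and the scales obey universal power laws. We give a short proof of both theorems. As in the original proof, the starting point is the qualitative bubble decomposition. After that we linearize around one bubble at a time. A suitable orthogonality condition turns the modulation equation into an exact identity, whose right side is evaluated by a one-dimensional Green function bound and dominated convergence. No modified multi-bubble profile, multi-bubble coercivity, or spacetime $\dot H^2$ estimate is needed.
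\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two energy-critical parabolic equations for a real function of $(t,r)\in[0,T)\times(0,\infty)$. The first is the $D$-equivariant harmonic map heat flow
\begin{equation}
\partial_tv=\partial_{rr}v+\frac1r\partial_rv-\frac{D^2\sin(2v)}{2r^2},\tag{HMHF}\label{eq:HMHF}
\end{equation}
and the second is the radial nonlinear heat equation on $\bbR^N$,
\begin{equation}
\partial_tu=\partial_{rr}u+\frac{N-1}{r}\partial_ru+|u|^{\frac4{N-2}}u.\tag{NLH}\label{eq:NLH}
\end{equation}

For $D\geq3$ and $N\geq7$, Kim and Merle \cite{KM} determined the long time behavior of all solutions that stay bounded in the energy space. Our purpose is to give a much simpler proof of their results (Theorems~\ref{thm:HMHF} and~\ref{thm:NLH}), with the same hypotheses and conclusions.

\subsection{Equivariant harmonic map heat flow}

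Equation \eqref{eq:HMHF} describes the gradient flow of the Dirichlet energy on maps $\bbR^2\to\mathbb S^2$ of the form $(\sin v\cos D\theta,\sin v\sin D\theta,\cos v)$. The energy of such a map is
\[
E[v]=\pi\int_0^\infty\Big((\partial_rv)^2+\frac{D^2\sin^2v}{r^2}\Big)r\,dr.
\]
A function of finite energy has limits $v(0)=\ell\pi$ and $v(\infty)=m\pi$ with $\ell,m\in\bbZ$, and we then write $v\in\calE_{\ell,m}$. Distances in each class are measured by
\[
\|g\|_{\calE}^2\coloneqq\int_0^\infty\Big((\partial_rg)^2+\frac{g^2}{r^2}\Big)r\,dr.
\]
The bubbles are the harmonic maps $Q_\lmb(r)\coloneqq Q(r/\lmb)$, where $Q(r)\coloneqq2\arctan(r^D)$.

The Cauchy theory and the analysis of bubbling go back to Struwe \cite{Struwe}. Jendrej and Lawrie \cite{JL} showed that near its maximal time every finite energy solution is a sum of bubbles with separated scales, a fixed map, and a vanishing error; see Proposition~\ref{prop:resolution}. Their theorem holds for all $D\geq1$. It allows finite-time blow-up and does not identify the signs or the rates. For $D\geq3$, the asymptotic stability of one bubble is due to Gustafson, Nakanishi, and Tsai \cite{GNT}. The general case is the following theorem, in which $\lmb^{\ex}_{j,L}(t)$ are the explicit power laws \eqref{eq:rates}.

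\begin{thm}[Classification for \eqref{eq:HMHF}; {\cite[Theorem 1.1]{KM}}]\label{thm:HMHF}
Let $D\geq3$ be an integer and $\ell,m\in\bbZ$. Every solution of \eqref{eq:HMHF} with data in $\calE_{\ell,m}$ exists for all $t\geq0$, and there is $L\in(0,\infty)$ for which
\[
\lim_{t\to\infty}\Big\|v(t)-\ell\pi-\mathrm{sgn}(m-\ell)\sum_{j=1}^{|m-\ell|}Q_{\lmb^{\ex}_{j,L}(t)}\Big\|_{\calE}=0.
\]
\end{thm}

\subsection{Radial nonlinear heat equation}

Equation \eqref{eq:NLH} is the gradient flow of
\[
E[u]=\int_{\bbR^N}\Big(\frac12|\nabla u|^2-\frac{N-2}{2N}|u|^{\frac{2N}{N-2}}\Big),
\]
and it is locally well-posed in $\dot H^1(\bbR^N)$; see \cite{BC,CMR}. Its bubbles are
\[
W_\lmb(r)\coloneqq\lmb^{-\frac{N-2}2}W(r/\lmb),\qquad W(r)\coloneqq\Big(1+\frac{r^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
\]
For $N\geq7$, Collot, Merle, and Rapha\"el \cite{CMR} described the flow near $W$, and del Pino, Musso, and Wei \cite{dPMW} constructed towers with any number of bubbles. Soliton resolution for $\dot H^1$-bounded radial solutions was a hypothesis in \cite{KM}. It has since been proved by Aryan \cite{Aryan}, so we omit it from the statement.

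\begin{thm}[Classification for \eqref{eq:NLH}; {\cite[Theorem 1.2]{KM}}]\label{thm:NLH}
Let $N\geq7$. Every radial solution of \eqref{eq:NLH} that is bounded in $\dot H^1$ on its maximal interval exists for all $t\geq0$, and there are an integer $J\geq0$, $\iota\in\{\pm1\}$, and $L\in(0,\infty)$ for which
\[
\lim_{t\to\infty}\Big\|u(t)-\iota\sum_{j=1}^J(-1)^jW_{\lmb^{\ex}_{j,L}(t)}\Big\|_{\dot H^1}=0.
\]
\end{thm}

\subsection{Discussions on the proof}

We compare our argument with earlier work.\smallskip

\emph{1. Method and novelties.} To our knowledge, the only previous proof of these theorems is that of \cite{KM}. It constructs modified multi-bubble profiles by a recursive fixed point argument, together with their derivatives in all the scales. It then proves a coercivity estimate around multi-bubbles and deduces that the remainder lies in $L^2_t\dot H^2$, with an additional localization when $T<\infty$. Finally, it derives a coupled system of modulation estimates and improves it by integrating by parts in time.

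We replace all of these steps by an exact identity for each scale (Proposition~\ref{prop:identity}) and an estimate at fixed time (Proposition~\ref{prop:interaction}). The only linear analysis is the variation of constants formula for one second order ODE (Lemma~\ref{lem:linear}). Each scale is defined by its own scalar equation, and the same computation covers all dimensions and both $T<\infty$ and $T=\infty$. We do not recover the $L^2_t\dot H^2$ estimate of \cite{KM}, which turns out to be unnecessary for the classification.\smallskip

\emph{2. Results used without proof.} We use the local Cauchy theory with the energy identity, and the qualitative decompositions of \cite{JL,Aryan}. These are stated in Section~\ref{subsec:resolution}, and they are also the starting point of \cite{KM}. No result proved in \cite{KM} is used, nor are the one-bubble theorems of \cite{GNT,CMR}.\smallskip

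\emph{3. Ideas from earlier work.} The common formulation of the two equations is taken from \cite{KM}. So is the idea of differentiating powers of the ratios of scales in order to control the effect of the inner bubbles; Step~1 of Section~\ref{subsec:integration} is a variant of that device. Correcting the scale by a projection of the remainder on the scaling direction goes back to \cite{GNT,CMR}. The function $\zeta$ in our orthogonality condition occurs in the proof of \cite[Proposition 5.2]{KM}, which follows \cite{CMR}, as the rapidly decaying remainder in such a correction. Our observation is that orthogonality to this remainder makes the correction exact. The normalization of the scaling direction that makes its tail independent of the scale is also used by T.~Kim \cite{TKim}. The variable $\log r$ is a classical tool for elliptic bubble towers \cite{dPDM}. Weighted pointwise bounds are likewise familiar in the study of bubble interactions; see for example \cite{DSW,WW}.\smallskip

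\emph{4. Some other results.} Bubble trees do not exist for $D=1$, or for $\dot H^1$-bounded radial solutions with $N\in\{3,4,5\}$ \cite{TKim}. Jeong and T.~Kim \cite{JK} classified the borderline cases $D=2$ and $N=6$. They follow the energy method of \cite{KM} with an uncorrected sum of bubbles, whose error is small enough in those cases; as they explain, that method needs the corrected profile in higher dimensions (see also \cite[Remark 3.3]{KM}). For rigidity results without symmetry, see \cite{KM2}.

\subsection{Notation}\label{subsec:notation}

\subsubsection{Basic notation}
\begin{itemize}
\item Constants in $\lesssim$ and $O(\cdot)$ may depend on $D$ and on the solution, but not on $t$ or $x$. The symbol $o(1)$ refers to the limit $t\to T$.
\item Integrals without limits are taken over $\bbR$ with respect to $dx$.
\item We set $K_\theta(x)\coloneqq e^{-\theta|x|}$. Then $K_\theta*K_{\theta'}\lesssim_{\theta,\theta'}K_{\theta'}$ whenever $\theta>\theta'>0$.
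\end{itemize}

\subsubsection{Unified notation}
We work in the variable $x=\log r$.
\begin{itemize}
\item For \eqref{eq:HMHF} in the class $\calE_{\ell,m}$, set
\[
\psi(t,x)\coloneqq v(t,e^x)-\ell\pi,\qquad q(x)\coloneqq Q(e^x),\qquad f(s)\coloneqq\tfrac{D^2}2(2s-\sin2s).
\]
\item For \eqref{eq:NLH}, set $D\coloneqq\frac{N-2}2$, $b\coloneqq N(N-2)$, and
\[
\psi(t,x)\coloneqq e^{Dx}u(t,e^x),\qquad q(x)\coloneqq e^{Dx}W(e^x),\qquad f(s)\coloneqq|s|^{2/D}s.
\]
\end{itemize}
In both cases $D>2$, and we put $p\coloneqq1+\frac2D\in(1,2)$. The equation becomes
\begin{equation}\label{eq:psi}
e^{2x}\partial_t\psi=\partial_{xx}\psi-D^2\psi+f(\psi),
\end{equation}
and the bubble of scale $\lmb$ becomes the stationary solution $q(x-\log\lmb)$. We write
\[
\delta(t)^2\coloneqq\int(\partial_t\psi)^2e^{2x}
\]
for the dissipation, and
\[
H\coloneqq-\partial_{xx}+D^2-f'(q),\qquad\phi\coloneqq q',\qquad\zeta\coloneqq e^{2x}(\phi'+D\phi),\qquad M\coloneqq\int\phi^2e^{2x}.
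\]
Differentiating the equation for $q$ gives $H\phi=0$. Let $q_\infty\coloneqq q(+\infty)$, which is $\pi$ for \eqref{eq:HMHF} and $0$ for \eqref{eq:NLH}. The function $f$ is $C^1$ and satisfies
\begin{equation}\label{eq:sym}
f(-s)=-f(s),\qquad f(q_\infty+s)=D^2q_\infty+f(s),\qquad f'(q_\infty)=0.
\end{equation}

\subsubsection{Notation for multi-bubbles}
Given signs $\iota_1,\dots,\iota_J$ and scales $\lmb_1,\dots,\lmb_J$, let $a_j\coloneqq\log\lmb_j$. For $2\leq j\leq J$, let
\[
\bi_j\coloneqq\iota_j\iota_{j-1},\qquad\mu_j\coloneqq\lmb_j/\lmb_{j-1}.
\]
We set $\mu_{J+1}\coloneqq0$. If $T=\infty$ we set $\mu_1\coloneqq0$, and if $T<\infty$ we set $a_0\coloneqq0$ and $\mu_1\coloneqq\lmb_1$. Finally, $d_j\coloneqq-\log\mu_j$, with $d_j=\infty$ when $\mu_j=0$.

\subsubsection{The universal rates}
Define
\begin{equation}\label{eq:kappa}
\kappa\coloneqq-\frac{8D^2}M\quad\text{for \eqref{eq:HMHF}},\qquad\kappa\coloneqq\frac{2D^2b^D}M\quad\text{for \eqref{eq:NLH}},
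\end{equation}
and
\begin{equation}\label{eq:rates}
\begin{gathered}
\lmb^{\ex}_{j,L}(t)\coloneqq\beta_jL^{1+2\alpha_j}t^{-\alpha_j},\qquad\alpha_j\coloneqq\frac12\Big(\frac D{D-2}\Big)^{j-1}-\frac12,\\
\beta_1\coloneqq1,\qquad\beta_j\coloneqq\Big(\frac{\alpha_j}{|\kappa|}\beta_{j-1}^D\Big)^{\frac1{D-2}}\quad(j\geq2).
\end{gathered}
\end{equation}
In \cite{KM} the numerators in \eqref{eq:kappa} are written as $-4\int_0^\infty(rQ')^3r^{D-1}dr$ and $D\int_0^\infty W^pr^{N-1}dr$. The first integral is $8D^2\int_0^\infty s^3(1+s^2)^{-3}ds=2D^2$, and the second is $-\lim_{r\to\infty}r^{N-1}W'=2Db^D$. So the constants are the same.

\subsection{Strategy of the proof}\mbox{}\smallskip

\emph{1. Reduction to bubble trees.} Both main theorems follow from the next statement. It contains \cite[Theorem 1.4]{KM}, where the convergence is assumed in the energy norm.

\begin{thm}[Classification of bubble trees]\label{thm:main}
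In either setting of Section~\ref{subsec:notation}, let $\psi$ be a classical solution of \eqref{eq:psi} on $[t_0,T)\times\bbR$ with
\begin{equation}\label{eq:dissipation}
\int_{t_0}^T\delta(t)^2dt<\infty.
\end{equation}
Suppose that there are $J\geq1$, signs $\iota_j\in\{\pm1\}$, continuous functions $\nu_j(t)>0$, and a bounded function $z(x)$ with $z(-\infty)=0$, such that
\begin{equation}\label{eq:decomp}
\Big\|\psi(t)-\sum_{j=1}^J\iota_jq(\cdot-\log\nu_j(t))-z\Big\|_{L^\infty}+\sum_{j=2}^J\frac{\nu_j(t)}{\nu_{j-1}(t)}\to0\quad\text{as }t\to T.
\end{equation}
Suppose also that $z=0$ if $T=\infty$, and that $\nu_1(t)\to0$ if $T<\infty$.

Then $T=\infty$, we have $\kappa\bi_j<0$ for $2\leq j\leq J$, and there is $L\in(0,\infty)$ such that $\nu_j(t)=(1+o(1))\lmb^{\ex}_{j,L}(t)$ for $1\leq j\leq J$.
\end{thm}

\emph{2. An exact identity.} Fix $j$. After a symmetry and a translation, we write the solution as $q+w$, where $q$ is the $j$-th bubble. The function $w$ contains all the other bubbles, so it is bounded but not small. It solves $Hw=\calN-h$, where $\calN$ is the nonlinear term and $h$ is the rescaled time derivative. We choose $\lmb_j$ so that $\int w\zeta=0$. This says exactly that $\lmb_j$ is a critical point in $\lmb$ of
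\[
\lmb^{2-D}\Big(\frac M{D-2}+\int w\phi e^{2x}\Big).
\]
Hence the time derivative of this quantity does not involve $\lmb_j'$. It equals $\lmb_j^{-D}\int h\phi$.\smallskip

\emph{3. The interaction.} Since $H\phi=0$, we have $\int h\phi=\int\calN\phi$. The neighboring bubbles sit at $x=d_j$ and $x=-d_{j+1}$, and $w$ is small between them. We treat everything outside that interval as a bounded source, whose influence on $w$ decays at the exponential rate $D-1$. This crude bound is enough, because $|\calN|\lesssim|w|^p$ and $p(D-1)>D$. The part of $w$ produced by $h$ contributes only $O(\lmb_j^2\delta^2)$. Dominated convergence then gives, for slightly corrected scales and $j\geq2$,
\[
\frac{\lmb_j'}{\lmb_j}=(\kappa\bi_j+o(1))\frac{\mu_j^D}{\lmb_j^2}+O\Big(\frac{\mu_{j+1}^D}{\lmb_j^2}+\delta^2\Big).
\]

\emph{4. Integration.} Differentiating the bounded function $\sum_{j\geq2}\bi_j\mu_j$ shows that all the $O(\cdot)$ terms are integrable in time. The system is then triangular and can be solved starting from $j=1$.\medskip

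\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the quoted results and two elementary lemmas. The exact identity is proved in Section~\ref{sec:identity} and the interaction estimate in Section~\ref{sec:interaction}. The three theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bubble decomposition and soliton resolution}\label{subsec:resolution}

In the variable $x$, the $\calE$ norm is the norm of $H^1(\bbR)$. Likewise, $\|u\|_{\dot H^1}^2$ is a constant multiple of $\int((\partial_x\psi)^2+D^2\psi^2)$.

Consider a finite energy solution of \eqref{eq:HMHF} or an $\dot H^1$-bounded radial solution of \eqref{eq:NLH}, with maximal time $T$. By the local theory (see \cite{Struwe,JL} and \cite[Lemma 2.1]{Aryan}), $\psi$ is a classical solution for $t>0$, and the energy lost between $t_1$ and $t_2$ is a fixed positive multiple of $\int_{t_1}^{t_2}\delta^2dt$. The energy is bounded below, so \eqref{eq:dissipation} holds. In our notation, the main theorems of \cite{JL} and \cite{Aryan} read as follows.

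\begin{prop}[Jendrej--Lawrie \cite{JL}, Aryan \cite{Aryan}]\label{prop:resolution}
For such a solution there are an integer $J\geq0$, signs $\iota_1,\dots,\iota_J$, positive continuous functions $\nu_1,\dots,\nu_J$ defined near $T$, and a continuous function $z$ with $z(-\infty)=0$ and a finite limit at $+\infty$, such that
\[
\Big\|\psi(t)-\sum_{j=1}^J\iota_jq(\cdot-\log\nu_j(t))-z\Big\|_{H^1(\bbR)}+\sum_{j=2}^J\frac{\nu_j(t)}{\nu_{j-1}(t)}\to0\quad\text{as }t\to T.
\]
If $T=\infty$, then $z=0$. If $T<\infty$, then $J\geq1$ and $\nu_1(t)=o(\sqrt{T-t})$.
\end{prop}

\subsection{Pointwise estimates}

For a function $w$, let
\[
\calN(w)\coloneqq f(q+w)-f(q)-f'(q)w.
\]

\begin{lem}\label{lem:profile}
We have $f'(q)\in L^1(\bbR)$ and
\begin{equation}\label{eq:decay}
|f(q)|\lesssim\min\{1,e^{pDx}\},\qquad|\phi^{(k)}|+|\zeta^{(k)}|\lesssim_ke^{-D|x|}\quad(k\geq0).
\end{equation}
The limit $B\coloneqq\lim_{x\to+\infty}e^{Dx}\phi(x)$ exists, and
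\begin{equation}\label{eq:integrals}
\int\phi\zeta=(D-1)M,\qquad B\int f(q)e^{-Dx}=-\kappa M.
\end{equation}
If $|w|\lesssim1$, then
\begin{equation}\label{eq:nonlinear}
|\calN(w)|\lesssim|w|^p,\qquad|\calN(w)\phi|\lesssim\min\{e^{-2|x|}w^2,\ e^{-D|x|}|w|^p\}.
\end{equation}
\end{lem}

\begin{proof}
Let $A\coloneqq\lim_{x\to-\infty}e^{-Dx}q(x)$. For \eqref{eq:HMHF} and \eqref{eq:NLH}, respectively,
\begin{align*}
q&=2\arctan e^{Dx},&\phi&=\frac{2De^{Dx}}{1+e^{2Dx}},&A&=2,&B&=2D,\\
q&=(e^{-x}+e^x/b)^{-D},&\phi&=Dq\,\frac{b-e^{2x}}{b+e^{2x}},&A&=1,&B&=-Db^D.
\end{align*}
These formulas give the assertions on $f'(q)$, $f(q)$, and $\phi$, and the bound on $\zeta^{(k)}$ for $x\leq0$. For $x\geq0$, write $\zeta=e^{(2-D)x}(e^{Dx}\phi)'$ and note that $e^{Dx}\phi$ is a smooth function of $e^{-2x}\in[0,1]$.

The first identity in \eqref{eq:integrals} is an integration by parts. The equation for $q$ gives $f(q)e^{-Dx}=-((q'+Dq)e^{-Dx})'$, so $\int f(q)e^{-Dx}=2DA$. Since $2DAB=-\kappa M$, the second identity follows.

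For \eqref{eq:HMHF}, we have $|\calN(w)|\lesssim w^2$, which implies \eqref{eq:nonlinear}. For \eqref{eq:NLH}, $f'$ is H\"older continuous of order $p-1$, so $|\calN(w)|\lesssim|w|^p$. We also have $|\calN(w)|\lesssim q^{p-2}w^2$, by Taylor's formula if $|w|\leq q/2$ and by the previous bound otherwise. It remains to use $|\phi|\leq Dq$ and $q^{p-1}\lesssim e^{-2|x|}$.
\end{proof}

\subsection{Inversion of $H$}

The next lemma requires no decay of $w$. This is what allows us to leave the other bubbles in the remainder.

\begin{lem}[Pointwise bound]\label{lem:linear}
There is $\epsilon_0>0$ with the following property. Let $w\in C^2(\bbR)$ be bounded, and suppose that
\[
\int w\zeta=0,\qquad|Hw|\leq\epsilon_0|w|+k,
\]
where $k\geq0$ and $\int K_{D-1}k<\infty$. Then
\[
\int\phi\,Hw=0\qquad\text{and}\qquad|w|\leq C\,K_{D-1}*k,
\]
with $C$ independent of $w$ and $k$.
\end{lem}

\begin{proof}
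Let $F\coloneqq Hw$. By the hypotheses, $K_{D-1}*|F|$ is finite everywhere. Fix a solution of $H\Gamma=0$ with $\phi\Gamma'-\phi'\Gamma=1$. The function $Y=D^2\Gamma^2+(\Gamma')^2$ satisfies $|Y'|\leq(2D+|f'(q)|/D)Y$. Since $f'(q)\in L^1$, it follows that $|\Gamma|\lesssim e^{D|x|}$. We have
\begin{gather*}
w=\phi\,(w\Gamma'-w'\Gamma)+\Gamma\,(\phi w'-\phi'w),\\
(w\Gamma'-w'\Gamma)'=\Gamma F,\qquad(\phi w'-\phi'w)'=-\phi F.
\end{gather*}
As $\phi F\in L^1$, the function $\phi w'-\phi'w$ has limits at $\pm\infty$. They are zero, because $w$ is bounded and, by the mean value theorem, $w'$ is bounded along sequences tending to $\pm\infty$. Thus $\int\phi F=0$, and for some constant $c$,
\[
w(x)=c\phi(x)+\phi(x)\int_0^x\Gamma F+\Gamma(x)\int_x^\infty\phi F.
\]
For $x<0$ we replace $\int_x^\infty$ by $-\int_{-\infty}^x$. With $\theta\coloneqq D-\frac12$, the bounds on $\phi$ and $\Gamma$ then give
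\[
|w-c\phi|\lesssim K_D*|F|\leq K_\theta*|F|.
\]
Testing against $\zeta$ and using \eqref{eq:decay} and \eqref{eq:integrals}, we get
\[
|c|\lesssim(K_D*K_\theta*|F|)(0)\lesssim(K_\theta*|F|)(0).
\]
Since $|\phi(x)|K_\theta(y)\lesssim K_\theta(x-y)$, we conclude that $|w|\lesssim K_\theta*|F|$. Therefore
\[
K_{D-1}*|F|\leq\epsilon_0K_{D-1}*|w|+K_{D-1}*k\leq C\epsilon_0K_{D-1}*|F|+K_{D-1}*k.
\]
For small $\epsilon_0$ the first term on the right can be absorbed. As $K_\theta\leq K_{D-1}$, this proves the lemma.
\end{proof}

\section{An exact modulation identity}\label{sec:identity}

From here to the end of Section~\ref{subsec:integration}, $\psi$ is as in Theorem~\ref{thm:main}. We move $t_0$ closer to $T$ whenever necessary. In particular, $\psi$ is bounded on $[t_0,T)\times\bbR$. In this section we choose the scales and compute their time derivatives.

For $1\leq j\leq J$, let
\[
\psi_j\coloneqq\iota_j\Big(\psi-q_\infty\sum_{i>j}\iota_i\Big).
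\]
By \eqref{eq:sym}, $\psi_j$ solves \eqref{eq:psi}. The hypotheses of Theorem~\ref{thm:main} give $z(x+\log\nu_j(t))\to0$ for each $x$, and hence
\begin{equation}\label{eq:local}
\psi_j(t,x+\log\nu_j(t))\to q(x)\quad\text{boundedly and pointwise as }t\to T.
\end{equation}

\begin{prop}[Decomposition and exact identity]\label{prop:identity}
For each $j$ there are locally absolutely continuous functions $\lmb_j=e^{a_j}$ and $\widehat\lmb_j$, both of the form $(1+o(1))\nu_j$, such that the functions
\[
w_j(t,x)\coloneqq\psi_j(t,x+a_j)-q(x),\qquad h_j(t,x)\coloneqq e^{2(x+a_j)}(\partial_t\psi_j)(t,x+a_j)
\]
satisfy $\int w_j\zeta=0$ and, for almost every $t$,
\begin{equation}\label{eq:identity}
\frac M{D-2}\,\frac d{dt}\widehat\lmb_j^{\,2-D}=\lmb_j^{-D}\int h_j\phi.
\end{equation}
\end{prop}

\begin{proof}
For $a\in\bbR$, define
\begin{align*}
G(t,a)&\coloneqq\int\big(\psi_j(t,x)-q(x-a)\big)\zeta(x-a),\\
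\Phi(t,a)&\coloneqq\frac{Me^{(2-D)a}}{D-2}+\int\big(\psi_j(t,x)-q(x-a)\big)e^{-Da}\phi(x-a)e^{2x}.
\end{align*}
The integrals converge because $\psi_j$ is bounded and $D>2$. By \eqref{eq:dissipation}, the curve $t\mapsto\psi_j(t)-\psi_j(t_0)$ is locally absolutely continuous in $L^2(e^{2x}dx)$. By \eqref{eq:decay}, $G$ and $\Phi$ are $C^1$ functions of the pair $(\psi_j(t)-\psi_j(t_0),a)\in L^2(e^{2x}dx)\times\bbR$, affine in the first entry.

\textbf{Step 1.} Choice of $\lmb_j$.

By \eqref{eq:local} and dominated convergence, the function
\[
s\mapsto G(t,\log\nu_j+s)=\int\psi_j(t,x+\log\nu_j)\zeta(x-s)-\int q\zeta
\]
converges in $C^1([-1,1])$ to $s\mapsto\int(q(x+s)-q(x))\zeta(x)$. At $s=0$ the limit vanishes and has derivative $(D-1)M>0$. Hence, for some fixed $s_0>0$ and all $t$ near $T$, the function has exactly one zero $s(t)$ in $(-s_0,s_0)$. This zero is nondegenerate and tends to $0$. Set $a_j\coloneqq\log\nu_j+s(t)$, so that
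\[
\int w_j\zeta=G(t,a_j)=0.
\]
By the uniqueness of the zero and the continuity of $\nu_j$, the function $a_j$ agrees locally with the solution given by the implicit function theorem. It is therefore locally absolutely continuous.

\textbf{Step 2.} Proof of \eqref{eq:identity}.

We differentiate $\Phi$ in $a$. The first term gives $-Me^{(2-D)a}$, and differentiating $q(x-a)$ gives $+Me^{(2-D)a}$. Moreover,
\[
\partial_a\big(e^{-Da}\phi(x-a)\big)e^{2x}=-e^{(2-D)a}\zeta(x-a).
\]
Thus $\partial_a\Phi=-e^{(2-D)a}G$, which vanishes at $a=a_j(t)$. By the chain rule,
\[
\frac d{dt}\Phi(t,a_j(t))=\lmb_j^{-D}\int\partial_t\psi_j(t,x)\,\phi(x-a_j)e^{2x}=\lmb_j^{-D}\int h_j\phi.
\]
On the other hand, \eqref{eq:local}, $s(t)\to0$, and dominated convergence give
\[
\Phi(t,a_j)=\lmb_j^{2-D}\Big(\frac M{D-2}+\int w_j\phi e^{2x}\Big)=\lmb_j^{2-D}\Big(\frac M{D-2}+o(1)\Big).
\]
It remains to define $\widehat\lmb_j$ by $\frac M{D-2}\widehat\lmb_j^{\,2-D}=\Phi(t,a_j)$.
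\end{proof}

\section{Interaction estimate}\label{sec:interaction}

We now evaluate the right side of \eqref{eq:identity}. The quantities $\mu_j$ and $d_j$ refer to the scales $\lmb_j$ of Proposition~\ref{prop:identity}. Since $q$ is Lipschitz, \eqref{eq:decomp} remains true with $\lmb_j$ in place of $\nu_j$.

\begin{prop}[Interaction estimate]\label{prop:interaction}
At all times near $T$ with $\delta(t)<\infty$,
\begin{align}
\int h_1\phi&=O(\mu_1^D+\mu_2^D+\lmb_1^2\delta^2),\label{eq:force1}\\
\int h_j\phi&=-M(\kappa\bi_j+o(1))\mu_j^D+O(\mu_{j+1}^D+\lmb_j^2\delta^2),\qquad2\leq j\leq J.\label{eq:forcej}
\end{align}
\end{prop}

\begin{proof}
Fix $j$ and write $w=w_j$, $h=h_j$, and $\calN=\calN(w)$. Subtracting the equation for $q$ from \eqref{eq:psi}, and changing variables in the definition of $\delta$, we get
\begin{equation}\label{eq:w}
Hw=\calN-h,\qquad\|e^{-x}h\|_{L^2}=\lmb_j\delta.
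\end{equation}
In the bounds below, a term containing an infinite $d_j$ or $d_{j+1}$ is understood to be zero.

\textbf{Step 1.} Pointwise bound for $w$.

By \eqref{eq:decomp}, uniformly in $x$,
\begin{equation}\label{eq:wexp}
\iota_jw(x)=\sum_{i<j}\iota_iq(x+a_j-a_i)+\sum_{i>j}\iota_i\big(q(x+a_j-a_i)-q_\infty\big)+z(x+a_j)+o(1).
\end{equation}
Let $I\coloneqq(-d_{j+1}+R,\ d_j-R)$. For $x\in I$, the arguments of $q$ are at most $-R$ in the first sum and at least $R$ in the second. If $z\neq0$, then $T<\infty$ and $x+a_j\leq a_{j-1}-R\leq-R$. Hence $\sup_I|w|$ is as small as we like once $R$ is large and $t$ is near $T$. By \eqref{eq:nonlinear}, we can fix $R$ so that for all $t$ near $T$,
\[
|\calN|\leq\epsilon_0|w|+C\chf_{\bbR\setminus I}.
\]

Since $D-1>1$, we have $e^{\pm x}K_{D-1}\in L^1\cap L^2$, and so $\int K_{D-1}|h|<\infty$ by \eqref{eq:w}. Lemma~\ref{lem:linear} therefore applies with $k=|h|+C\chf_{\bbR\setminus I}$. It yields
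\begin{gather}
\int h\phi=\int\calN\phi,\label{eq:solvability}\\
|w(x)|\lesssim\eta(x)+\omega(x-d_j)+\omega(-x-d_{j+1}),\label{eq:wbound}
\end{gather}
where $\eta\coloneqq K_{D-1}*|h|$ and $\omega(y)\coloneqq\min\{1,e^{(D-1)y}\}$. Young's inequality, applied to $e^{-x}\eta=(e^{-x}K_{D-1})*(e^{-x}|h|)$, gives
\begin{equation}\label{eq:eta}
\int e^{-2x}\eta^2\lesssim\lmb_j^2\delta^2.
\end{equation}

\textbf{Step 2.} An integrable majorant; proof of \eqref{eq:force1}.

Let $\rho(y)\coloneqq e^{-Dy}\omega(y)^p$. This function is integrable on $\bbR$, because
\[
p(D-1)-D=1-\tfrac2D>0.
\]
At points where $\eta$ is the largest of the three terms in \eqref{eq:wbound}, we use the bound $|\calN\phi|\lesssim e^{-2|x|}w^2$ from \eqref{eq:nonlinear}. At all other points we use $|\calN\phi|\lesssim e^{-D|x|}|w|^p$. Since $\mu_i=e^{-d_i}$, the result is
\begin{equation}\label{eq:majorant}
|\calN\phi|(x)\leq C_1\big(e^{-2x}\eta(x)^2+\mu_j^D\rho(x-d_j)+\mu_{j+1}^D\rho(-x-d_{j+1})\big).
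\end{equation}
For $j=1$, integrating and using \eqref{eq:solvability} and \eqref{eq:eta} proves \eqref{eq:force1}.

\textbf{Step 3.} The leading term; proof of \eqref{eq:forcej}.

Let $j\geq2$. We center the integrand at the $(j-1)$-th bubble by setting
\[
n_t(y)\coloneqq\mu_j^{-D}(\calN\phi)(y+d_j).
\]
Fix $y$ and let $t\to T$. Then $q(y+d_j)\to q_\infty$ and $\mu_j^{-D}\phi(y+d_j)\to Be^{-Dy}$, while $w(y+d_j)\to\bi_jq(y)$ by \eqref{eq:wexp}. In view of \eqref{eq:sym},
\[
n_t(y)\to n(y)\coloneqq\bi_jBf(q(y))e^{-Dy}.
\]
By \eqref{eq:decay}, we can enlarge $C_1$ so that $|n|\leq C_1\rho$. The truncations
\[
\widetilde n_t\coloneqq\max\{-C_1\rho,\ \min\{n_t,C_1\rho\}\}
\]
then also converge pointwise to $n$. Dominated convergence and \eqref{eq:integrals} give
\[
\int\widetilde n_t\to\int n=-\kappa\bi_jM.
\]
Finally, $|n_t-\widetilde n_t|=(|n_t|-C_1\rho)_+$, so \eqref{eq:majorant} and \eqref{eq:eta} imply
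\[
\mu_j^D\int|n_t-\widetilde n_t|\lesssim\lmb_j^2\delta^2+\mu_{j+1}^D.
\]
Since $\int h\phi=\mu_j^D\int n_t$ by \eqref{eq:solvability}, this proves \eqref{eq:forcej}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Modulation estimates}

As $\widehat\lmb_j/\lmb_j\to1$, identity \eqref{eq:identity} gives
\[
\frac d{dt}\log\widehat\lmb_j=-\frac{1+o(1)}{M\lmb_j^2}\int h_j\phi.
\]
We insert Proposition~\ref{prop:interaction}, noting that $\mu_1^D/\lmb_1^2=\chf_{T<\infty}\lmb_1^{D-2}\leq\chf_{T<\infty}$. The resulting estimates keep their form when each scale is multiplied by $1+o(1)$. \emph{From now on we therefore write $\lmb_j$ for $\widehat\lmb_j$}, and $\mu_j$ for the corresponding ratios. For almost every $t$ near $T$ we have
\begin{align}
\frac{\lmb_1'}{\lmb_1}&=O\Big(\frac{\mu_2^D}{\lmb_1^2}+\delta^2+\chf_{T<\infty}\Big),\label{eq:mod1}\\
\frac{\lmb_j'}{\lmb_j}&=(\kappa\bi_j+o(1))\frac{\mu_j^D}{\lmb_j^2}+O\Big(\frac{\mu_{j+1}^D}{\lmb_j^2}+\delta^2\Big),\qquad2\leq j\leq J.\label{eq:modj}
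\end{align}
The function $\delta^2+\chf_{T<\infty}$ is integrable on $[t_0,T)$.

\subsection{Integration}\label{subsec:integration}

It remains to solve \eqref{eq:mod1}--\eqref{eq:modj}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} The error terms are integrable.

We claim that $\mu_{j+1}^D/\lmb_j^2\in L^1(t_0,T)$ for every $j$. This is trivial if $J=1$. For $J\geq2$, let
\[
S_j\coloneqq\frac{\mu_j^{D+1}}{\lmb_j^2},\qquad S\coloneqq\sum_{j=2}^JS_j.
\]
For $1\leq j<J$ and for $3\leq j\leq J$, respectively, we have
\begin{equation}\label{eq:cross}
\frac{\mu_{j+1}^D}{\lmb_j^2}=\mu_{j+1}S_{j+1}=o(S),\qquad\mu_j\frac{\mu_{j-1}^D}{\lmb_{j-1}^2}=\big(\mu_j^2S_jS_{j-1}^D\big)^{\frac1{D+1}}=o(S).
\end{equation}
Substituting \eqref{eq:mod1} and \eqref{eq:modj} into $\mu_j'=\mu_j(\lmb_j'/\lmb_j-\lmb_{j-1}'/\lmb_{j-1})$ and using \eqref{eq:cross}, we find
\[
\frac d{dt}\sum_{j=2}^J\bi_j\mu_j=(\kappa+o(1))S+O(\delta^2+\chf_{T<\infty}).
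\]
The sum on the left is bounded, $S\geq0$, and $\kappa\neq0$. Hence $S$ is integrable, and the claim follows from \eqref{eq:cross}.

\textbf{Step 2.} The largest scale and global existence.

By Step 1 and \eqref{eq:mod1}, $(\log\lmb_1)'$ is integrable. Thus $\lmb_1$ and $\nu_1$ converge to some $L\in(0,\infty)$. This is the asserted law for $j=1$. It also rules out $T<\infty$, since in that case $\nu_1\to0$.

\textbf{Step 3.} The signs and the remaining scales.

Let $2\leq j\leq J$, and assume that $\lmb_{j-1}=(1+o(1))\lmb^{\ex}_{j-1,L}$. Let $e_j\in L^1(t_0,\infty)$ denote the $O(\cdot)$ term in \eqref{eq:modj}, and put
\[
\widetilde\lmb_j(t)\coloneqq\lmb_j(t)\exp\Big(\int_t^\infty e_j(\tau)\,d\tau\Big)=(1+o(1))\lmb_j(t).
\]
Since $\mu_j^D/\lmb_j^2=\lmb_j^{D-2}\lmb_{j-1}^{-D}$, equation \eqref{eq:modj} becomes
\[
\frac d{dt}\widetilde\lmb_j^{\,2-D}=-(D-2)(\kappa\bi_j+o(1))\,\beta_{j-1}^{-D}L^{-D(1+2\alpha_{j-1})}\,t^{D\alpha_{j-1}}.
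\]
By \eqref{eq:rates}, $D\alpha_{j-1}+1=(D-2)\alpha_j>0$ and $D(1+2\alpha_{j-1})=(D-2)(1+2\alpha_j)$. Integrating, we obtain
\[
\widetilde\lmb_j^{\,2-D}=\frac{-\kappa\bi_j+o(1)}{\alpha_j\beta_{j-1}^D}\big(L^{1+2\alpha_j}t^{-\alpha_j}\big)^{2-D}=\Big(-\frac{\kappa\bi_j}{|\kappa|}+o(1)\Big)\big(\lmb^{\ex}_{j,L}\big)^{2-D}.
\]
The left side is positive, so $\kappa\bi_j<0$, and then $\lmb_j=(1+o(1))\lmb^{\ex}_{j,L}$. Since $\nu_j/\lmb_j\to1$, the theorem follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:HMHF} and~\ref{thm:NLH}]
Apply Proposition~\ref{prop:resolution}. If $J=0$, then $T=\infty$ and $\psi(t)\to0$ in $H^1(\bbR)$, which forces $m=\ell$ for \eqref{eq:HMHF}. Both theorems hold in this case.

If $J\geq1$, then Theorem~\ref{thm:main} applies, because $H^1(\bbR)$ embeds in $L^\infty(\bbR)$ and \eqref{eq:dissipation} holds. Thus $T=\infty$, and so $z=0$. In view of
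\[
\|q(\cdot-a)-q(\cdot-a')\|_{H^1}\leq|a-a'|\,\|\phi\|_{H^1},
\]
we may replace $\nu_j$ by $\lmb^{\ex}_{j,L}$ in Proposition~\ref{prop:resolution}. For \eqref{eq:NLH} we have $\kappa>0$, so the signs alternate. This is Theorem~\ref{thm:NLH}. For \eqref{eq:HMHF} we have $\kappa<0$, so the signs are all equal. Letting $x\to+\infty$ in the decomposition gives $\sum_j\iota_j=m-\ell$. Hence $J=|m-\ell|$ and $\iota_j=\mathrm{sgn}(m-\ell)$, which is Theorem~\ref{thm:HMHF}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aryan} S.~Aryan. Soliton resolution for the energy-critical nonlinear heat equation in the radial case. To appear in \emph{Anal. PDE}; arXiv:2405.06005.

\bibitem{BC} H.~Brezis and T.~Cazenave. A nonlinear heat equation with singular initial data. \emph{J. Anal. Math.}, 68:277--304, 1996.

\bibitem{CMR} C.~Collot, F.~Merle, and P.~Rapha\"el. Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions. \emph{Comm. Math. Phys.}, 352:215--285, 2017.

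\bibitem{dPDM} M.~del Pino, J.~Dolbeault, and M.~Musso. ``Bubble-tower'' radial solutions in the slightly supercritical Brezis--Nirenberg problem. \emph{J. Differential Equations}, 193:280--306, 2003.

\bibitem{dPMW} M.~del Pino, M.~Musso, and J.~Wei. Existence and stability of infinite time bubble towers in the energy critical heat equation. \emph{Anal. PDE}, 14:1557--1598, 2021.

\bibitem{DSW} B.~Deng, L.~Sun, and J.~Wei. Sharp quantitative estimates of Struwe's decomposition. \emph{Duke Math. J.}, 174, 2025.

\bibitem{GNT} S.~Gustafson, K.~Nakanishi, and T.-P. Tsai. Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\bbR^2$. \emph{Comm. Math. Phys.}, 300:205--242, 2010.

\bibitem{JL} J.~Jendrej and A.~Lawrie. Bubble decomposition for the harmonic map heat flow in the equivariant case. \emph{Calc. Var. Partial Differential Equations}, 62, 2023; arXiv:2210.14963.

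\bibitem{JK} U.~Jeong and T.~Kim. Classification for the $2$-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension $6$. arXiv:2609.27683, 2026.

\bibitem{KM} K.~Kim and F.~Merle. On classification of global dynamics for energy-critical equivariant harmonic map heat flows and radial nonlinear heat equation. \emph{Comm. Pure Appl. Math.}, 2025; arXiv:2404.04247.

\bibitem{KM2} K.~Kim and F.~Merle. Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation. arXiv:2601.12517, 2026.

\bibitem{TKim} T.~Kim. No bubble trees for the $1$-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in low dimensions. arXiv:2608.22447, 2026.

\bibitem{Struwe} M.~Struwe. On the evolution of harmonic mappings of Riemannian surfaces. \emph{Comment. Math. Helv.}, 60:558--581, 1985.

\bibitem{WW} K.~Wang and J.~Wei. Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation. Preprint, 2021.

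\end{thebibliography}

\end{document}
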